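\documentclass[a4paper,12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Div}{div}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of spectral convergence for the\\ Neumann biharmonic operator on dumbbell domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the free vibrations of two plates joined by a channel of vanishing width. Arrieta, Ferraresso and Lamberti determined the limits of the eigenvalues and of the eigenprojections under a hypothesis on the channel called the H-Condition. We give a short proof of their theorem, based on Rellich's theorem and the variational characterization of eigenvalues. The main point is to rescale the channel together with a prolongation of it inside the two plates. The H-Condition is not used, and the result holds for every positive Lipschitz profile.
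\end{abstract}

\section{Introduction}

The subject of this note is the spectrum of a free plate shaped like a dumbbell. Let $\Omega_L,\Omega_R\subset\R^2$ be disjoint bounded smooth domains which do not meet $[0,1]\times[-1,1]$, and whose boundaries contain $\{0\}\times(-1,1)$ and $\{1\}\times(-1,1)$ respectively. Let $g$ be a positive Lipschitz function on $[0,1]$. For small $\eps>0$, the channel and its two ends are
\begin{align*}
R_\eps&=\{(x,y): 0<x<1,\ 0<y<\eps g(x)\},\\
L_\eps&=\{(x,y): x\in\{0,1\},\ 0<y<\eps g(x)\},
\end{align*}
and the dumbbell is $\Omega_\eps=\Omega\cup R_\eps\cup L_\eps$, where $\Omega=\Omega_L\cup\Omega_R$.

Given a Poisson ratio $\sigma\in(-1,1)$ and a tension $\tau\ge0$, the Kirchhoff--Love model leads to the problem
\begin{equation}\label{main}
\begin{cases}
\Delta^2u-\tau\Delta u+u=\lambda u, &\text{in }\Omega_\eps,\\
(1-\sigma)\frac{\partial^2u}{\partial n^2}+\sigma\Delta u=0, &\text{on }\partial\Omega_\eps,\\
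\tau\frac{\partial u}{\partial n}-(1-\sigma)\Div_{\partial\Omega_\eps}(D^2u\cdot n)_{\partial\Omega_\eps}-\frac{\partial\Delta u}{\partial n}=0, &\text{on }\partial\Omega_\eps.
\end{cases}
\end{equation}
It is meant in the weak sense, as the eigenvalue problem in $L^2(\Omega_\eps)$ for the quadratic form $B_{\Omega_\eps}$ with domain $H^2(\Omega_\eps)$, where
\[
B_U(u)=\int_U (1-\sigma)|D^2u|^2+\sigma(\Delta u)^2+\tau|\nabla u|^2+u^2\,dxdy .
\]
We write $\lambda_n(\Omega_\eps)$, $n\ge1$, for the eigenvalues and $\varphi_n^\eps$ for any corresponding orthonormal basis of eigenfunctions. Eigenvalues are always listed in non-decreasing order and with multiplicity.

For the Neumann Laplacian, it has long been known that the channel contributes eigenvalues of its own to the limit spectrum, although its area tends to zero; see e.g.\ \cite{Arr,AHH,Jimbo}. Problem \eqref{main} was analysed by Arrieta, Ferraresso and Lamberti in \cite{AFL}. Let $(\omega_k)_{k\ge1}$ be the eigenvalues of \eqref{main} with $\Omega$ in place of $\Omega_\eps$, and let $(\theta_l)_{l\ge1}$ be those of the clamped beam problem
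\begin{equation}\label{beam}
\begin{cases}
\frac{1-\sigma^2}{g}(gh'')''-\frac{\tau}{g}(gh')'+h=\theta h, &\text{in }(0,1),\\
h(0)=h'(0)=h(1)=h'(1)=0,
\end{cases}
\end{equation}
again in the weak sense. Merge the two sequences into one, $(\lambda_n^0)_{n\ge1}$. Their main result, \cite[Theorem~7]{AFL}, says that as $\eps\to0$:
\begin{itemize}
\item[(A)] $\lambda_n(\Omega_\eps)\to\lambda_n^0$ for every $n$;
\item[(B)] $\varphi_n^\eps$ is approximated, in the norm of $H^2(\Omega)\oplus L^2(R_\eps)$, by its projection onto the corresponding eigenfunctions of the two limiting problems.
\end{itemize}
They assume that $g\in C^2[0,1]$ and that the so-called H-Condition holds (it is recalled in Remark~\ref{rem:H}). They verify this condition when $g$ decreases near $0$ and increases near $1$.

The proof in \cite{AFL} goes through an intermediate problem, that of the plate $R_\eps$ clamped on $L_\eps$. First the dumbbell is compared with the disjoint union of $\Omega$ and this plate, by an induction on eigenvalues and eigenprojections which uses the H-Condition. Next \eqref{beam} is derived by passing to the limit in a Poisson problem on $R_\eps$. Finally the theory of compact convergence of resolvents is applied. Resolvent convergence is also the method of the later papers \cite{DL,FP} on biharmonic problems in thin domains. We are not aware of a different proof of (A) and (B).

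Our purpose is to prove (A) and (B) directly, with no intermediate problem, no resolvents and no H-Condition; see Theorem~\ref{thm:main} for the exact statement. The proof rests on two observations.

The first explains the equation in \eqref{beam}. Completing a square, we have
\begin{equation}\label{square}
B_U(u)=b_U(u)+\int_U (u_{yy}+\sigma u_{xx})^2+2(1-\sigma)u_{xy}^2+\tau u_y^2\,dxdy,
\end{equation}
where
\[
b_U(u)=\int_U(1-\sigma^2)u_{xx}^2+\tau u_x^2+u^2\,dxdy .
\]
Thus the plate energy $B_U$ dominates the beam energy $b_U$. On a thin channel the two nearly agree on functions of the form $h(x)-\frac\sigma2y^2h''(x)$.

The second explains the boundary conditions in \eqref{beam}. Before rescaling the channel, we prolong it by a fixed length into $\Omega_L$ and $\Omega_R$. By Rellich's theorem in $\Omega$, functions of bounded energy carry no mass in the two added strips as $\eps\to0$. Their rescaled limit is therefore an $H^2$ function on a larger interval which vanishes outside $[0,1]$, and such a function is clamped at $0$ and $1$.

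The ingredients have precedents. The limiting problem, the relation $u_{yy}\approx-\sigma u_{xx}$ in the channel, and the use of an extension operator for the upper bound come from \cite{AFL}. The rescaling is the usual one for thin domains \cite{HR}. Minimizing over the transverse curvature, with trial functions quadratic in $y$, is familiar from the variational theory of ribbons, see \cite{FHMP}. Counting twice the part of a thin structure which lies inside a fixed body, once in each scaling, is a device from the theory of elastic junctions \cite{BC,CLN}. Deducing spectral convergence from trial functions, compactness and lower semicontinuity is the scheme of Mosco \cite{Mosco} and Kuwae and Shioya \cite{KS}. Our contribution is to combine these ideas for problem \eqref{main}, where the prolongation makes the H-Condition unnecessary. No result of these papers is used in the proof.

Section~\ref{sec:upper} fixes the notation and gives the upper bound for $\lambda_n(\Omega_\eps)$. Section~\ref{sec:channel} contains the compactness argument on the prolonged channel. In Section~\ref{sec:conclusion} we state and prove Theorem~\ref{thm:main}.

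\section{Upper bound for the eigenvalues}\label{sec:upper}

In this section we put the two limiting problems in variational form and construct trial functions on $\Omega_\eps$. We begin with the textbook facts on which the paper relies.

If $U$ is a bounded Lipschitz open set, then $H^2(U)$ is compactly embedded in $L^2(U)$, the expression $\norm{u}_{L^2(U)}+\norm{D^2u}_{L^2(U)}$ is an equivalent norm on it, and there is a bounded linear extension operator $H^2(U)\to H^2(\R^2)$; see \cite[Chapters 5 and 6]{AF}. The second order part of the integrand of $B_U$ equals $u_{xx}^2+2\sigma u_{xx}u_{yy}+u_{yy}^2+2(1-\sigma)u_{xy}^2$, so for every open set $U$
\begin{equation}\label{coercive}
B_U(u)\ge(1-|\sigma|)\norm{D^2u}_{L^2(U)}^2+\norm{u}_{L^2(U)}^2 .
\end{equation}
In particular, $B_\Omega^{1/2}$ is an equivalent norm on $H^2(\Omega)=H^2(\Omega_L)\oplus H^2(\Omega_R)$.

Let $B$ be a closed positive form whose domain $V$ is densely and compactly embedded in a Hilbert space with norm $\norm{\cdot}$. Its eigenvalues $\lambda_n$ have the following two characterizations; see \cite[\S4.5]{Davies} for the first, while the second follows by expanding in eigenvectors.
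\begin{itemize}
\item \emph{Min-max principle.} If $\D$ is a dense subspace of $V$ in the form norm, then $\lambda_n$ is the infimum of $\max\{B(\psi):\psi\in F,\ \norm\psi=1\}$ over the $n$-dimensional subspaces $F\subset\D$.
\item \emph{Rayleigh's principle.} Let $\psi_1,\dots,\psi_n\in V$ be orthonormal, and let $\psi_i$ be an eigenvector for $\lambda_i$ for each $i<n$. Then $B(\psi_n)\ge\lambda_n$, and in case of equality $\psi_n$ is an eigenvector for $\lambda_n$.
\end{itemize}

Let $R_1$ be given by the formula for $R_\eps$ with $\eps=1$. We regard functions of $x$ as functions of $(x,y)$ independent of $y$. Then $L^2_g(0,1)=L^2((0,1);g\,dx)$ is a closed subspace of $L^2(R_1)$, with the same norm, and
\[
b_{R_1}(h)=\int_0^1\big((1-\sigma^2)|h''|^2+\tau|h'|^2+h^2\big)g\,dx,\qquad h\in H^2_0(0,1),
\]
is the form which defines problem \eqref{beam} in $L^2_g(0,1)$. Hence the $\lambda_n^0$ are the eigenvalues of the form
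\[
B_0(w,h)=B_\Omega(w)+b_{R_1}(h),\qquad (w,h)\in V:=H^2(\Omega)\oplus H^2_0(0,1),
\]
in the subspace $L^2(\Omega)\oplus L^2_g(0,1)$ of $\Hi:=L^2(\Omega)\oplus L^2(R_1)$.

Next we prolong the channel. Since $\Omega_L$ and $\Omega_R$ are smooth, with flat boundary near $(0,0)$ and $(1,0)$, there is $a\in(0,1)$ such that
\[
Q:=\big((-a,0)\cup(1,1+a)\big)\times(0,a)\subset\Omega .
\]
We set $g(x)=g(0)$ for $x<0$ and $g(x)=g(1)$ for $x>1$, and define
\[
S_\eps=\{(x,y):-a<x<1+a,\ 0<y<\eps g(x)\}.
\]
For $\eps<a/\max g$ we have $\Omega_\eps=\Omega\cup S_\eps$, and $\Omega\cap S_\eps$ is the part of $S_\eps$ where $x\notin[0,1]$, which is contained in $Q$.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $n\ge1$ we have $\limsup_{\eps\to0}\lambda_n(\Omega_\eps)\le\lambda_n^0$.
\end{theorem}

\begin{proof}
The space $\D=H^2(\Omega)\oplus C_c^\infty(0,1)$ is dense in $V$. Fix a linear extension operator $E\colon H^2(Q)\to H^2(\R^2)$. For $\psi=(w,h)\in\D$, with $h$ extended by zero, let $W=E(w|_Q)$ and
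\begin{equation}\label{trial}
z_\eps=\eps^{-1/2}\Big(h(x)-\frac\sigma2y^2h''(x)\Big),\qquad
T_\eps\psi=\begin{cases}w,&\text{in }\Omega,\\ W+z_\eps,&\text{in }S_\eps.\end{cases}
\end{equation}
The two expressions agree on the overlap of the open sets $\Omega$ and $S_\eps$. Hence $T_\eps$ is a linear map from $\D$ to $H^2(\Omega_\eps)$.

In $R_\eps$ we have $y=O(\eps)$. Therefore $z=z_\eps$ satisfies, uniformly in $R_\eps$,
\[
\eps^{1/2}(z,\,z_x,\,z_{xx})=(h,\,h',\,h'')+O(\eps^2),\qquad
\eps^{1/2}(z_y,\,z_{xy},\,z_{yy}+\sigma z_{xx})=O(\eps).
\]
Since $R_\eps$ has height $\eps g(x)$, we get $\norm{z_\eps}_{L^2(R_\eps)}\to\norm{h}_{L^2_g(0,1)}$ and, by \eqref{square}, $B_{R_\eps}(z_\eps)\to b_{R_1}(h)$. Adding $W$ to $z_\eps$ does not change these limits, because $|R_\eps|\to0$ implies $\norm{W}_{H^2(R_\eps)}\to0$. Thus
\begin{equation}\label{recovery}
\norm{T_\eps\psi}_{L^2(\Omega_\eps)}^2\to\norm\psi_\Hi^2,\qquad B_{\Omega_\eps}(T_\eps\psi)\to B_0(\psi).
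\end{equation}

Let $F\subset\D$ be a subspace of dimension $n$. All terms in \eqref{recovery} are quadratic forms in $\psi$, so by polarization the convergence is uniform on the unit sphere of $F$. Hence $\dim T_\eps F=n$ for small $\eps$, and the min-max principle gives
\[
\limsup_{\eps\to0}\lambda_n(\Omega_\eps)\le\max\{B_0(\psi):\psi\in F,\ \norm\psi_\Hi=1\}.
\]
The infimum of the right-hand side over $F$ is $\lambda_n^0$.
\end{proof}

\section{Asymptotic analysis on the prolonged channel}\label{sec:channel}

We now show that functions of bounded energy on $\Omega_\eps$ have limit points in $V$. For $u\in L^2(\Omega_\eps)$ we set
\[
\tilde u(x,y)=\eps^{1/2}u(x,\eps y)\quad\text{for }(x,y)\in S_1,\qquad J_\eps u=(u|_\Omega,\,\tilde u|_{R_1}).
\]
The map $J_\eps\colon L^2(\Omega_\eps)\to\Hi$ is unitary. Since $b_U$ involves no derivatives in $y$, we have $b_{R_\eps}(u)=b_{R_1}(\tilde u)$ for $u\in H^2(\Omega_\eps)$. So \eqref{square} yields
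\begin{equation}\label{drop}
B_{\Omega_\eps}(u)\ge B_\Omega(u)+b_{R_1}(\tilde u).
\end{equation}

\begin{proposition}[Compactness and lower bound]\label{prop:compact}
Let $\eps\to0$ along a sequence, and let $u_\eps\in H^2(\Omega_\eps)$ be such that $B_{\Omega_\eps}(u_\eps)$ is bounded. Then there is $\psi=(w,h)\in V$ such that, along a subsequence, $J_\eps u_\eps\to\psi$ strongly in $\Hi$ and
\begin{equation}\label{lower}
B_0(\psi)+B_\Omega(u_\eps-w)\le B_{\Omega_\eps}(u_\eps)+o(1).
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{coercive}, $u_\eps$ is bounded in $H^2(\Omega)$ and, after a change of variables,
\begin{equation}\label{bounds}
\tilde u_\eps,\quad(\tilde u_\eps)_{xx},\quad\eps^{-1}(\tilde u_\eps)_{xy},\quad\eps^{-2}(\tilde u_\eps)_{yy}\quad\text{are bounded in }L^2(S_1).
\end{equation}
As $S_1$ is a fixed Lipschitz domain, $\tilde u_\eps$ is bounded in $H^2(S_1)$. Along a subsequence, then, $u_\eps\to w$ on $\Omega$ and $\tilde u_\eps\to v$ on $S_1$, weakly in $H^2$ and strongly in $L^2$.

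Let $K$ be the part of $S_1$ where $x\notin[0,1]$. Since $|\Omega\cap S_\eps|\to0$,
\[
\norm{\tilde u_\eps}_{L^2(K)}=\norm{u_\eps}_{L^2(\Omega\cap S_\eps)}\le\norm{u_\eps-w}_{L^2(\Omega)}+\norm{w}_{L^2(\Omega\cap S_\eps)}\to0 .
\]
Hence $v=0$ in $K$. By \eqref{bounds} we have $v_{xy}=v_{yy}=0$. So $v_y$ is constant in the connected set $S_1$, and the constant is zero because $v=0$ in $K$. The vertical sections of $S_1$ being intervals, it follows that $v(x,y)=h(x)$ with $h\in H^2(-a,1+a)$. The function $h$ is of class $C^1$ and vanishes outside $[0,1]$, so $h$ and $h'$ vanish at $0$ and $1$. Thus $\psi=(w,h)\in V$ and $J_\eps u_\eps\to\psi$ in $\Hi$.

Finally, expanding the squares and using the weak convergence in $H^2$, we find
\[
B_\Omega(u_\eps)=B_\Omega(w)+B_\Omega(u_\eps-w)+o(1),\qquad b_{R_1}(\tilde u_\eps)\ge b_{R_1}(h)+o(1).
\]
Inserting these in \eqref{drop} gives \eqref{lower}.
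\end{proof}

\section{Conclusion}\label{sec:conclusion}

Let $(\varphi_k^\Omega)_{k\ge1}$ and $(h_l)_{l\ge1}$ be orthonormal bases of $L^2(\Omega)$ and $L^2_g(0,1)$ made of eigenfunctions for $\omega_k$ and $\theta_l$ respectively. List the pairs $(\varphi_k^\Omega,0)$ and $(0,h_l)$ in one sequence $(e_n)_{n\ge1}$, so that $e_n$ is an eigenvector of $B_0$ for $\lambda_n^0$, and put $\phi_n^0=J_\eps^{-1}e_n$. Explicitly,
\[
\phi_n^0=\begin{cases}\varphi_k^\Omega,&\text{in }\Omega,\\0,&\text{in }R_\eps,\end{cases}
\qquad\text{or}\qquad
\phi_n^0=\begin{cases}0,&\text{in }\Omega,\\\eps^{-1/2}h_l(x),&\text{in }R_\eps.\end{cases}
\]
For $t>0$ let $N(t)$ be the number of indices $n$ with $\lambda_n^0\le t$, and let
\[
P_t^0u=\sum_{i=1}^{N(t)}(u,\phi_i^0)_{L^2(\Omega_\eps)}\,\phi_i^0,\qquad u\in L^2(\Omega_\eps).
\]

\begin{theorem}\label{thm:main}
Let $\sigma\in(-1,1)$, $\tau\ge0$, and let $g$ be any positive Lipschitz function on $[0,1]$. Then:
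\begin{enumerate}[label=(\roman*)]
\item $\lim_{\eps\to0}\lambda_n(\Omega_\eps)=\lambda_n^0$ for every $n\ge1$;
\item $\lim_{\eps\to0}\norm{\varphi_n^\eps-P_t^0\varphi_n^\eps}_{H^2(\Omega)\oplus L^2(R_\eps)}=0$ for every $t>0$ and $n=1,\dots,N(t)$.
\end{enumerate}
\end{theorem}

In \cite{AFL} the number $t$ is required to divide the spectrum, that is, to keep a fixed positive distance from the eigenvalues for small $\eps$, and $N(t)$ counts the eigenvalues $\lambda_n(\Omega_\eps)\le t$. By (i), for such $t$ and small $\eps$ the two definitions of $N(t)$ agree. Thus Theorem~\ref{thm:main} contains \cite[Theorem~7]{AFL}.

\begin{proof}
It suffices to show that every sequence $\eps\to0$ has a subsequence along which (i) and (ii) hold. By Theorem~\ref{thm:upper}, $B_{\Omega_\eps}(\varphi_n^\eps)=\lambda_n(\Omega_\eps)$ is bounded for each $n$. Proposition~\ref{prop:compact} and a diagonal argument give a subsequence and elements $\psi_n\in V$, with first components $w_n$, such that for every $n$ we have $J_\eps\varphi_n^\eps\to\psi_n$ in $\Hi$ and
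\begin{equation}\label{chain}
B_0(\psi_n)+B_\Omega(\varphi_n^\eps-w_n)\le\lambda_n(\Omega_\eps)+o(1)\le\lambda_n^0+o(1).
\end{equation}

The $\psi_n$ are orthonormal, because $J_\eps$ is unitary and the convergence is strong. By \eqref{chain} they satisfy $B_0(\psi_n)\le\lambda_n^0$. Rayleigh's principle, applied for $n=1,2,\dots$ in turn, shows that $B_0(\psi_n)=\lambda_n^0$ and that $\psi_n$ is an eigenvector of $B_0$ for $\lambda_n^0$. Now \eqref{chain} forces
\[
\lambda_n(\Omega_\eps)\to\lambda_n^0\qquad\text{and}\qquad B_\Omega(\varphi_n^\eps-w_n)\to0 .
\]
The first limit is (i). By the second, $J_\eps\varphi_n^\eps\to\psi_n$ in $X:=H^2(\Omega)\oplus L^2(R_1)$.

The operator
\[
\Pi=J_\eps P_t^0J_\eps^{-1}=\sum_{i=1}^{N(t)}(\,\cdot\,,e_i)_\Hi\,e_i
\]
does not depend on $\eps$, and it is bounded on $X$ because $e_i\in X$. It fixes every eigenvector of $B_0$ with eigenvalue at most $t$. Hence, for $n\le N(t)$,
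\[
\norm{\varphi_n^\eps-P_t^0\varphi_n^\eps}_{H^2(\Omega)\oplus L^2(R_\eps)}=\norm{(I-\Pi)J_\eps\varphi_n^\eps}_X\to\norm{(I-\Pi)\psi_n}_X=0,
\]
which is (ii).
\end{proof}

We close with two by-products concerning the tools of \cite{AFL} which the proof has avoided. Let $H^2_{L_\eps}(R_\eps)$ be the closure in $H^2(R_\eps)$ of the functions in $C^\infty(\overline{R_\eps})$ which vanish near $L_\eps$.

\begin{remark}\label{rem:H}
The H-Condition \cite[Definition~2]{AFL} amounts to requiring that
\[
d_\eps:=\inf_{z\in H^2_{L_\eps}(R_\eps)}\Big\{\norm{u_\eps-z}_{L^2(R_\eps)}+\big(B_{R_\eps}(z)-B_{\Omega_\eps}(u_\eps)\big)^+\Big\}\to0
\]
whenever $\norm{u_\eps}_{H^2(\Omega_\eps)}$ is bounded. It holds for all the dumbbells considered here. Indeed, from any sequence $\eps\to0$ extract a subsequence as in Proposition~\ref{prop:compact}, with limit $(w,h)$. Take for $z$ the function $z_\eps$ in \eqref{trial} built from some $f\in C_c^\infty(0,1)$. Along the subsequence,
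\[
\limsup d_\eps\le\norm{h-f}_{L^2_g(0,1)}+\big(b_{R_1}(f)-b_{R_1}(h)\big)^+,
\]
and the right-hand side tends to zero as $f\to h$ in $H^2_0(0,1)$.
\end{remark}

\begin{remark}
Let $\theta_l^\eps$ be the eigenvalues of $B_{R_\eps}$ on $H^2_{L_\eps}(R_\eps)$. After extension by zero, this space is a subspace of $H^2(\Omega_\eps)$ containing the trial functions $T_\eps(0,h)$, and the limits given by Proposition~\ref{prop:compact} for its elements have $w=0$. The proofs of Theorems~\ref{thm:upper} and~\ref{thm:main} therefore apply to it, with $\{0\}\oplus H^2_0(0,1)$ in place of $V$, and give $\theta_l^\eps\to\theta_l$. Together with Theorem~\ref{thm:main}(i), this recovers the asymptotic splitting of the spectrum into $(\omega_k)_{k\ge1}$ and $(\theta_l^\eps)_{l\ge1}$ stated in \cite[Theorem~3(i)]{AFL}.
\end{remark}

\end{document}
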